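\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Computably Categorical Fields and the\\ Effective Mordell Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when the function fields of a computable sequence of
curves, over a finitely generated field of characteristic $0$, freely generate
a computably categorical field. For each $g\geq 2$ this yields a single field
which is computably categorical if and only if the rational points on curves
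of genus $g$ can be counted by an algorithm. Its degree of categoricity is the
Turing degree of that counting problem. We also answer two questions of Miller
and Schoutens, on Fermat curves and on curves of fixed genus.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Two computable presentations of one structure need not be interchangeable for
the purposes of computation, because every isomorphism between them may be
noncomputable. The following notions measure how far this can happen.

\begin{defn}
The \emph{computable dimension} of a computable structure $\mathcal A$ is the
number of its computable copies up to computable isomorphism. If this number
is $1$, then $\mathcal A$ is \emph{computably categorical}. It is
\emph{relatively computably categorical} if every copy $\mathcal B$ with
domain $\omega$ computes an isomorphism from $\mathcal A$ onto $\mathcal B$.
Its \emph{degree of categoricity} \cite{FKM}, when there is one, is the least
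Turing degree which computes an isomorphism from $\mathcal A$ onto each
computable copy.
\end{defn}

For fields, the subject goes back to Fr\"ohlich and Shepherdson \cite{FS}.
Ershov \cite{E} showed that, among algebraically closed fields, computable
categoricity amounts to finite transcendence degree. Miller and Shlapentokh
\cite{MSh} found a criterion for algebraic fields with splitting algorithms.
In infinite transcendence degree the first examples were given by Miller and
Schoutens \cite{MS}. They adjoined a generic point to each curve in a
computable list of curves of genus at least $2$, and proved the resulting
field computably categorical under two hypotheses: that no curve in the list
covers another, and that the number of rational points on each curve is
computable \cite[Theorem 3.5]{MS}. Fermat's Last Theorem supplied such a list.

Two large questions close their paper. One asks for a structural criterion
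for computable categoricity of fields. The other is the \emph{effective
Mordell problem}: is the number of rational points on a curve of genus at
least $2$ computable from its equation? No criterion can cover all fields,
since Miller, Poonen, Schoutens and Shlapentokh \cite[Theorem 9.6]{MPSS},
using \cite{DKLLMT}, proved that computable categoricity of fields is
$\Pi^1_1$-complete. Their fields are built by adjoining generic points to
curves in two rounds, with the second round of curves defined over the field
produced by the first. As for the effective Mordell problem, algorithms are
known for special curves \cite{A}, and for all curves under standard
conjectures \cite{AL}. A decision procedure for Hilbert's Tenth Problem over
$\Q$ would have settled it, but recent work \cite{OAI,BB} shows that there is
none.

We give a complete criterion for the fields built in one round, and it shows
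that for these fields the two questions coincide. Throughout, $k$ is a
finitely generated field of characteristic $0$, and
$\C=\la C_i\ra_{i\in\omega}$ is a sequence of curves over $k$, given by a
computable sequence of absolutely irreducible polynomials $g_i\in k[X,Y]$ of
positive degree in $Y$. The curves may have any genus, may cover one another,
and may be repeated. We set $K_i=k(C_i)$ and let
$$F=k(\C)$$
be the fraction field of the tensor product of all the $K_i$ over $k$.

\begin{defn}
A curve $D$ \emph{properly covers} $C$ if there is a $k$-morphism $D\to C$ of
degree greater than $1$. The sequence $\C$ is \emph{tame} if there are a
number $n_0$ and a computable function $f$ such that, for all $i\geq n_0$, the
curve $C_i$ has genus at least $2$ and is not properly covered by any $C_j$
with $j\geq f(i)$.

The \emph{Mordell function} $m_\C$ sends $i$ to the number of solutions of
$g_i$ in $k^2$ if $C_i$ has genus at least $2$, and to $0$ otherwise.
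\end{defn}

The values of $m_\C$ are finite, by Faltings's theorem for finitely generated
fields \cite{Fa}. Knowing $m_\C(i)$ is the same as knowing the solutions
themselves, since one can search until all have appeared.

\begin{thm}
\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $k(\C)$ is computably categorical.
\item $k(\C)$ is relatively computably categorical.
\item $k(\C)$ has finite computable dimension.
\item $\C$ is tame and $m_\C$ is computable.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:degree}
The field $k(\C)$ always has a computable copy in which every transcendence
basis computes $m_\C$. If $\C$ is tame, then the degree of categoricity of
$k(\C)$ is the degree of $m_\C$, and $k(\C)$ has a transcendence basis whose
image under each isomorphism onto a computable field is computable from
$m_\C$.
\end{thm}

Let $F^{(g)}$ be the field $k(\C)$ obtained by listing all polynomials as
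above whose curves have genus $g\geq 2$. The genus is computable, and by
Hurwitz's formula no such curve properly covers another. This sequence is
therefore computable and tame, and the theorems give the following.

\begin{cor}
\label{cor:mordell}
For each $g\geq 2$, the following are equivalent.
\begin{enumerate}
\item There is an algorithm which finds all $k$-rational points on any given
curve of genus $g$ over $k$.
\item $F^{(g)}$ is computably categorical.
\item Every computable copy of $F^{(g)}$ has a computable transcendence basis.
\end{enumerate}
In any case, the degree of categoricity of $F^{(g)}$ is the Turing degree of
the problem in $(1)$.
\end{cor}

We do not decide whether these three statements are true, so the effective
Mordell problem itself remains open.

The implication $(4)\Rightarrow(2)$ of Theorem \ref{thm:main} extends the
argument of \cite{MS}, and the main new point is its converse. The general
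theorems which extract definitions from categoricity, due to Goncharov
\cite{G75} and to Ash and Nerode \cite{AN}, do not give it. They assume enough
decidability to compute $m_\C$ in advance. Our starting point is instead a
device of Metakides and Nerode \cite{MN}: an element which has so far looked
transcendental can be turned into a sufficiently general rational number. On a
curve of higher genus there may be no point available for this purpose, and we
cannot tell whether there is one. However, each step in the enumeration of a
field rules out only finitely many rational points, and those points can be
computed. So we look one step ahead, and use a point just before it would be
ruled out. Fermat curves, whose points are known, were used to control degrees
of transcendence bases in \cite{KMS}.

Section \ref{sec:AG} collects the geometry. Theorem \ref{thm:main} is proved
in Section \ref{sec:criterion}, and Theorem \ref{thm:degree} in Section
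\ref{sec:basis}. In Section \ref{sec:examples} we answer two more specific
questions from \cite[\S 5]{MS}.

Our conventions are as follows. Curves are smooth, projective and
geometrically integral, and $C_i$ is the curve birational to $g_i=0$. We write
$a_i=(x_i,y_i)$ for the solution of $g_i$ which generates $K_i$, and put
$F_n=k(a_0,\ldots,a_{n-1})$, so that $F_0=k$. The letter $F$ denotes the
computable presentation obtained by adjoining the $a_i$ in turn. In it the
$F_n$ are uniformly computable, and there is a computable transcendence basis.
Subfields generated over $k$ by finitely many $a_i$ have splitting algorithms,
uniformly \cite[Chapter 19]{FJ}. Genera, degrees of functions, and
Riemann--Roch spaces of curves over $k$ are computable \cite{H}. Finally, in a
computable field any transcendence basis computes the relation of algebraic
dependence, and a computably enumerable (c.e.) transcendence basis is
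computable; see \cite{KMS}.

\section{Results from algebraic geometry}
\label{sec:AG}

The curves $C_i$ are geometrically integral, so $F$ is a regular extension of
the subfield generated over $k$ by any set of the $a_i$. In particular $k$,
each $K_i$, and each $F_n$ are algebraically closed in $F$. We call a solution
of $g_i$ in $F$ \emph{constant} if it lies in $k^2$. A nonconstant solution is
the same thing as a $k$-embedding of $K_i$ into $F$.

Write $\Mor(D,C)$ for the set of nonconstant $k$-morphisms from $D$ to $C$. We
use the theorem of de Franchis: over an algebraically closed field of
characteristic $0$, a curve has only finitely many nonconstant morphisms to a
given curve of genus at least $2$. By Hurwitz's formula, such a morphism has
degree $1$ exactly when the two genera are equal.

\begin{lemma}
\label{lemma:points}
If $C_i$ has genus at least $2$, then every nonconstant solution of $g_i$ in
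$F$ equals $\phi(a_j)$ for a unique $j$ and a unique $\phi\in\Mor(C_j,C_i)$.
\end{lemma}

\begin{proof}
Let $j$ be least such that the solution lies in $F_{j+1}=F_j(C_j)$. The
solution then corresponds to a nonconstant morphism $\phi:C_j\to C_i$ over
$F_j$. The automorphisms of $\overline{F_j}$ over $k$ permute the finitely
many nonconstant morphisms $C_j\to C_i$ over $\overline{F_j}$. Hence the field
of definition over $k$ of the graph of $\phi$ is algebraic over $k$. It is
also contained in $F_j$, so it equals $k$. The index $j$ is unique because
$K_j\cap K_l=k$ for $j\neq l$, and $\phi$ is determined by its value at the
generic point $a_j$.
\end{proof}

We call the solution $\phi(a_j)$ \emph{primitive} if $\phi$ has degree $1$,
that is, if the solution generates $K_j$ over $k$.

The next lemma is standard; related algorithms appear in \cite[\S 5]{BGGP}.

\begin{lemma}
\label{lemma:mor}
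Given curves $C$ and $D$ over $k$, with $C$ of genus at least $2$, we can
compute the finite set $\Mor(D,C)$.
\end{lemma}

\begin{proof}
The set is empty if $D$ has genus at most $1$. Otherwise compute the
tricanonical embeddings of both curves. Regular tricanonical forms pull back
to regular tricanonical forms, so every nonconstant morphism $D\to C$ over
$\bar k$ is given in these embeddings by a matrix of known size.

There is a first-order formula over $k$ saying that a matrix maps $D$ into $C$
wherever it is defined, and takes at least two values. Another says that two
such matrices agree wherever both are defined. By quantifier elimination in
$\bar k$ we can therefore decide, for each $N$, whether there are at least $N$
nonconstant morphisms over $\bar k$. Their number is finite, so we can
compute it and then search until all have been found. Each is given by a pair
of elements of $k'\otimes_k k(D)$, for a finite extension $k'$ of $k$. We keep
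the pairs which lie in $k(D)$.
\end{proof}

\begin{lemma}
\label{lemma:low}
Every curve $C$ of genus at most $1$ properly covers itself, and such a cover
can be found effectively.
\end{lemma}

\begin{proof}
In genus $1$, take a $k$-rational divisor $H$ of degree $d>0$, and send $P$ to
the unique point linearly equivalent to $(d+1)P-H$. Over $\bar k$ this is
multiplication by $d+1$ followed by a translation, so its degree is $(d+1)^2$.

In genus $0$, the curve has a point over $k(C)$ and so becomes isomorphic
there to $\mathbb P^1$. Under a fixed isomorphism, each $h\in k(C)$ gives a
point of $C(k(C))$, that is, a $k$-morphism $\phi_h:C\to C$. In a coordinate
on $C$ over $\bar k$, the function $h$ is obtained from $\phi_h$ by a fixed
fractional linear transformation with coefficients in $\bar k(C)$. Hence the
degree of $\phi_h$ tends to infinity with the degree of $h$.

In both cases a cover can be found by search, since degrees are computable.
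\end{proof}

\begin{lemma}
\label{lemma:closed}
Let $U$ be the set of finite tuples $\bar u$ from $F$ such that $\Q(\bar u)$
is algebraically closed in $F$. Then $U$ is c.e.
\end{lemma}

\begin{proof}
Put $L=\Q(\bar u)$ and choose $n$ with $L\subseteq F_n$. Then $\bar u\in U$ if
and only if $L$ is algebraically closed in $F_n$. In characteristic $0$ this
says that $F_n$ is regular over $L$. By the primitive element theorem, it
holds exactly when $F_n=L(\bar t,z)$, with $\bar t$ algebraically independent
over $L$ and with $h(\bar t,z)=0$ for some absolutely irreducible polynomial
$h$ over $L$. Algebraic independence and absolute irreducibility are decidable
in $F$, and the condition $F_n=L(\bar t,z)$ is c.e.
\end{proof}

We also need to replace a generic point by a rational one. Let $L_i$ be the
subfield generated over $k$ by the $a_j$ with $j\neq i$. Then $F$ is the
fraction field of $L_i[a_i]\cong L_i[X,Y]/(g_i)$. For a constant solution $P$
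of $g_i$, define
$$\pi_{i,P}\left(\frac{p(a_i)}{q(a_i)}\right)=\frac{p(P)}{q(P)}
\qquad\text{for } p,q\in L_i[X,Y] \text{ with } q(P)\neq 0.$$
This is a ring homomorphism from a subring of $F$ into $F$. It fixes $L_i$
pointwise and sends $a_i$ to $P$.

\begin{lemma}
\label{lemma:spec}
From $i$ and a finite set $S\subseteq F$ we can compute a finite set $Z_i(S)$
of constant solutions of $g_i$, empty when $S\subseteq F_i$, with the following
property. For every constant solution $P\notin Z_i(S)$, the map $\pi_{i,P}$ is
defined and injective on $S$, and it maps $S\cap F_n$ into $F_n$ for every $n$.
\end{lemma}

\begin{proof}
If $S\subseteq F_i$, then every $\pi_{i,P}$ is the identity on $S$. Otherwise,
consider each nonzero $u$ which is an element of $S$ or a difference of two
elements of $S$. Take the least $n>i$ with $u\in F_n$, and let $L$ be
generated over $k$ by the $a_j$ with $j<n$ and $j\neq i$. Write
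$u=p(a_i)/q(a_i)$ with $p,q\in L[X,Y]$.

The absolutely irreducible polynomial $g_i$ does not divide $pq$. So the ideal
$(g_i,pq)$ contains a nonzero polynomial in $X$ alone and one in $Y$ alone.
By finding these and their roots in $L$, we compute the finitely many common
zeros of $g_i$ and $pq$ in $k^2$. Let $Z_i(S)$ consist of these zeros, for all
$u$ together. If $P\notin Z_i(S)$, then each $\pi_{i,P}(u)$ is defined and
nonzero, and lies in the corresponding $L$. Since $\pi_{i,P}$ also fixes $F_i$
pointwise, the lemma follows.
\end{proof}

\section{A criterion for computable categoricity}
\label{sec:criterion}

We begin by computing isomorphisms.

\begin{prop}
\label{prop:iso}
Let $\C$ be tame, with witnesses $n_0$ and $f$, and let $\alpha:F\to E$ be an
isomorphism onto a field with domain $\omega$. Then there is an isomorphism
$h:F\to E$, computable from $E\oplus m_\C$, which agrees with $\alpha$ on
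$F_{n_0}$ and satisfies $h(K_i)=\alpha(K_{\tau(i)})$ for all $i\geq n_0$, where
$\tau$ is a permutation of these indices.
\end{prop}

\begin{proof}
The restriction of $\alpha$ to the finitely generated field $F_{n_0}$ is
$E$-computable. We use it to identify $k$ with a subfield of $E$, and we
transfer the words ``constant'' and ``primitive'' to $E$ through $\alpha$.
Using $m_\C$, we can list the constant solutions on each curve of genus at
least $2$, and so recognize the nonconstant ones.

We claim that we can also recognize the primitive solutions of $g_i$ in $E$,
uniformly for $i\geq n_0$. Let $J$ be the set of $j$ such that $C_j$ properly
covers $C_i$. All its members are less than $f(i)$, so Lemma \ref{lemma:mor}
lets us compute $J$. If $j\in J$ and $\Mor(C_l,C_j)$ is nonempty, then
$l\in J$ as well. By Lemma \ref{lemma:points}, for $j\in J$ the polynomial
$g_j$ therefore has exactly
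$$\sum_{l\in J}|\Mor(C_l,C_j)|$$
nonconstant solutions in $E$. We search until we have found them all, and
apply to each of them every member of $\Mor(C_j,C_i)$. As $j$ ranges over $J$,
the results are exactly the nonconstant solutions of $g_i$ which are not
primitive. This proves the claim.

A primitive solution $P$ of $g_i$ generates one of the fields $\alpha(K_j)$
over $k$. Suppose that $Q$ is a solution of some $g_l$ which also generates
one of these fields. Then $k(P)=k(Q)$ if and only if $P=\phi(Q)$ for some
$\phi\in\Mor(C_l,C_i)$, and this is decidable. Enumerate the primitive
solutions of all the $g_i$ with $i\geq n_0$. Discard each one which generates
the same field as an earlier one, or as some $\alpha(a_j)$ with $j<n_0$. We
obtain a list $E_0,E_1,\ldots$ of the fields $\alpha(K_j)$ with $j\geq n_0$,
without repetitions, each presented as the function field of a known curve.

For $i=n_0,n_0+1,\ldots$ in turn, choose the first unused $E_l$ which is
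$k$-isomorphic to $K_i$, and a $k$-isomorphism of $K_i$ onto it. Lemma
\ref{lemma:mor} makes this effective. Each isomorphism class occurs equally
often in the two lists, so the choice is always possible and every $E_l$ is
eventually chosen. Together with the restriction of $\alpha$ to $F_{n_0}$,
these maps induce an isomorphism of the tensor products, and hence the
required isomorphism $h$ of their fraction fields.
\end{proof}

For the converse we construct two computable copies of $F$. In each
construction the natural numbers receive provisional values in $F$, which may
later be revised.

\begin{lemma}
\label{lemma:copy}
Let $\la\beta_s\ra$ be a computable sequence of injections into $F$, whose
domains are nondecreasing finite initial segments of $\omega$. Suppose that
\begin{enumerate}
\item every equation $\beta_s(a)+\beta_s(b)=\beta_s(c)$ or
$\beta_s(a)\beta_s(b)=\beta_s(c)$ which holds for $\beta_s$ also holds for
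$\beta_{s+1}$; and
\item the pointwise limit $\beta=\lim_s\beta_s$ exists and maps $\omega$ onto
$F$.
\end{enumerate}
Then there is a computable field $B$ for which $\beta:B\to F$ is a
$\Delta^0_2$ isomorphism.
\end{lemma}

\begin{proof}
A pointwise limit of injections is injective, so we can pull back the field
operations along $\beta$. To add $a$ and $b$, search for $s$ and $c$ with
$\beta_s(a)+\beta_s(b)=\beta_s(c)$. The search ends by (2), and its answer is
correct by (1). Multiplication is computed in the same way.
\end{proof}

\begin{prop}
\label{prop:tame}
If $\C$ is not tame, then some computable field $B$ is $\Delta^0_2$-isomorphic
to $F$ but not computably isomorphic to it.
\end{prop}

\begin{proof}
The range of $\beta_s$ will lie in $F_s$ and contain the coordinates of
$a_0,\ldots,a_{s-1}$. Let $\beta_0$ map a tuple $\bar c$ onto a finite set of
generators of $k$. For $i<s$, write $b_{i,s}$ for the pair
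$\beta_s^{-1}(a_i)$.

We say that a \emph{move at $i$ is available at stage $s>i$} in two cases.
\begin{itemize}
\item $C_i$ has genus at most $1$. We then take $j=i$.
\item $C_i$ has genus at least $2$ and $C_s$ properly covers $C_i$. We then
take $j=s$.
\end{itemize}
By Lemmas \ref{lemma:mor} and \ref{lemma:low}, availability is decidable, and
in either case we can find $\phi\in\Mor(C_j,C_i)$ of degree greater than $1$.
To \emph{make the move} is to compose $\beta_s$ with the $k$-embedding
$F_s\to F_{s+1}$ which sends $a_i$ to $\phi(a_j)$ and fixes the other $a_l$.

Requirement $R_e$ says that the $e$-th partial computable function $\Phi_e$ is
not an isomorphism from $B$ onto $F$. It is \emph{ready at $i$ at stage $s$}
if, within $s$ steps, $\Phi_e$ has converged on the tuple $(\bar c,b_{i,s})$
and the image tuple has appeared in the set $U$ of Lemma \ref{lemma:closed}.
It \emph{requires attention} if it has never acted and there is an $i$, with
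$e<i<s$, such that
\begin{itemize}
\item $R_e$ is ready at $i$ and a move at $i$ is available; and
\item $\beta_s(b)\in F_i$ for all $b\leq e$ in the domain of $\beta_s$.
\end{itemize}
At stage $s$, the least requirement which requires attention, if any,
\emph{acts} by making the move at the least such $i$. We then obtain
$\beta_{s+1}$ by extending the map until its range contains the coordinates of
$a_0,\ldots,a_s$ and those of the first $s$ elements of $F$ which lie in
$F_{s+1}$.

Moves are field embeddings, so condition (1) of Lemma \ref{lemma:copy} holds.
A move at $i$ fixes $F_i$ pointwise. Hence $\beta_s(b)$ can be changed only by
requirements $R_e$ with $e<b$, each of which acts at most once, and the limit
$\beta$ exists. Similarly, only finitely many moves are made at indices less
than a given $n$. After the last of them, each element of $F_n$ acquires a
permanent preimage. So $\beta$ is onto, and the lemma provides $B$.

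Suppose that $R_e$ acts at $i$ at stage $s$, and put $b=b_{i,s}$. The new
value of $b$ is $\phi(a_j)$ with $\deg\phi>1$, and later moves can only compose
$\phi$ with further nonconstant morphisms. Thus $\beta(b)$ generates over $k$
a proper subfield of finite index in some $K_l$. The subfield of $B$ generated
by $(\bar c,b)$ is therefore not algebraically closed in $B$, although its
image tuple under $\Phi_e$ lies in $U$. So $R_e$ is satisfied.

Now suppose that $\Phi_e$ is an isomorphism from $B$ onto $F$, so that $R_e$
never acts. Choose a stage $s_0$ from which on no earlier requirement acts and
$\beta_s(0),\ldots,\beta_s(e)$ have their final values. Then $R_e$ never
requires attention at a stage $s\geq s_0$. Choose $n_0>e$ such that these
final values lie in $F_{n_0}$.

For $i\geq n_0$, let $f(i)$ be the least stage $s>\max(i,s_0)$ at which $R_e$
is ready at $i$. There is such a stage: $b_{i,s}$ is eventually
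$\beta^{-1}(a_i)$, the field $K_i$ is algebraically closed in $F$, and
$\Phi_e$ is an isomorphism. So $f$ is computable. If $R_e$ is ready at $i$ at a
stage $s\geq f(i)$, then no move at $i$ is available, since otherwise $R_e$
would require attention. It follows that $b_{i,s+1}=b_{i,s}$, and $R_e$ is
ready at $i$ at the next stage too. By induction, no move at $i$ is available
at any stage $s\geq f(i)$. This says that $C_i$ has genus at least $2$ and is
not properly covered by any $C_s$ with $s\geq f(i)$. Hence $\C$ is tame,
contrary to hypothesis.
\end{proof}

The second construction recovers the rational points. Its one difficulty is
that specializing the generic point of one curve may rule out an undiscovered
point on another. We deal with this by always giving way to the curve of
smaller index.

\begin{prop}
\label{prop:mordell}
For every $\C$ there are a computable field $B$ and a $\Delta^0_2$ isomorphism
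$\beta:B\to F$ such that every transcendence basis of $B$ computes $m_\C$. In
particular, every isomorphism from $F$ onto $B$ computes $m_\C$.
\end{prop}

\begin{proof}
Let $I$ be the computable set of those $i$ for which $C_i$ has genus at least
$2$, and write $S_s$ for the range of $\beta_s$. For $i\in I$ we keep a finite
set $W_{i,s}$ of constant solutions of $g_i$, namely those discovered so far.
At each stage all but finitely many of these sets are empty, and
\begin{equation}
\label{eq:inv}
Z_i(S_s)\subseteq W_{i,s}\qquad\text{for all } i\in I.
\end{equation}
At the start, $\beta_0$ and all the $W_{i,0}$ are empty.

At stage $s$, say that a finite set $T\subseteq F$ \emph{reveals} the pair
$(i,P)$ if $i\in I$ and $P\in Z_i(T)\setminus W_{i,s}$. We can compute all the
pairs which $T$ reveals, since $Z_i(T)$ is empty once $T\subseteq F_i$. Let
$z$ be the least element of $F$ outside $S_s$.

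If $S_s\cup\{z\}$ reveals nothing, extend $\beta_s$ by sending the next
natural number to $z$, and leave the sets $W_{i,s}$ unchanged.

Otherwise take a revealed pair $(i,P)$. By \eqref{eq:inv} we have
$P\notin Z_i(S_s)$, so $T=\pi_{i,P}(S_s)$ is defined. If $T$ reveals a pair
$(i',P')$ with $i'<i$, abandon $(i,P)$ and repeat this step with $(i',P')$,
starting again from $S_s$. The index decreases, so we reach a pair $(i,P)$ for
which $T=\pi_{i,P}(S_s)$ reveals no pair with smaller index. We then
\emph{specialize at $i$}, by setting
$$\beta_{s+1}=\pi_{i,P}\circ\beta_s,\qquad
W_{j,s+1}=\begin{cases}
W_{j,s}\cup Z_j(T)\cup\{P\} & \text{if } j=i,\\
W_{j,s}\cup Z_j(T) & \text{if } j\neq i.
\end{cases}$$

In both cases \eqref{eq:inv} is preserved. Lemma \ref{lemma:spec} shows that
$\beta_{s+1}$ is injective, and condition (1) of Lemma \ref{lemma:copy} holds
because $\pi_{i,P}$ is a homomorphism. Our choice of $(i,P)$ guarantees that
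\begin{equation}
\label{eq:permit}
\text{if } W_{j,s+1}\neq W_{j,s},
\text{ then at stage } s \text{ we specialize at some } i\leq j.
\end{equation}

Each specialization at $i$ adds a new solution to $W_i$, so by Faltings's
theorem there are only finitely many of them. If $\beta_s(b)\in F_n$, then by
Lemma \ref{lemma:spec} all later values of $b$ lie in $F_n$, and they change
only under specializations at indices less than $n$. Hence each value settles.

Next we show that every element of $F$ acquires a permanent preimage. If not,
let $z\in F_n$ be the least exception. Pass to a stage by which all smaller
elements have permanent preimages and all specializations at indices less than
$n$ have occurred. From then on $z$ is never in the range, because it would
stay there. So every later stage tries to add $z$ and makes a specialization
instead. Choose $N$ such that $F_N$ contains $z$ and the current range. By
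Lemma \ref{lemma:spec}, every set tested afterwards lies in $F_N$, and so
reveals only indices less than $N$. This gives infinitely many specializations
at finitely many indices, which is impossible. Lemma \ref{lemma:copy} now
provides $B$ and $\beta$.

For $j\in I$, every constant solution $P=(u,v)$ of $g_j$ is eventually
discovered. Indeed, for large $s$ the set $S_s$ contains both $x_j$ and $u$.
The map $\pi_{j,P}$ identifies these two distinct elements, so
$P\in Z_j(S_s)\subseteq W_{j,s}$.

Finally, let $A$ be any transcendence basis of $B$. The subfield
$\beta^{-1}(k)$ consists of the elements algebraic over a fixed finite tuple,
so it is computable from $A$. Given $j\in I$, use $A$ to find a stage $s$ such
that $x_0,\ldots,x_j$ all lie in $S_s$ and
$$\beta_s^{-1}(x_i)\notin\beta^{-1}(k)\qquad\text{for all } i\leq j.$$
Every sufficiently large $s$ has this property. There is no specialization at
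any $i\leq j$ from stage $s$ onward, since the first would give
$\beta_s^{-1}(x_i)$ a value in $k$, and values in $k$ never change. By
\eqref{eq:permit}, the set $W_{j,s}$ never grows again. It is therefore the
set of all constant solutions of $g_j$, and $m_\C(j)=|W_{j,s}|$.

The last assertion follows because an isomorphism from $F$ onto $B$ computes
the image of a computable transcendence basis of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:iso} gives $(4)\Rightarrow(2)$, and
$(2)\Rightarrow(1)\Rightarrow(3)$ is immediate. If (4) fails, then Proposition
\ref{prop:tame} or Proposition \ref{prop:mordell} gives a computable copy of
$F$ which is $\Delta^0_2$-isomorphic to $F$ but not computably isomorphic to
it. Goncharov \cite{G82} proved that any structure with two such copies has
infinite computable dimension. So (3) fails.
\end{proof}

\section{Transcendence bases and the degree of categoricity}
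\label{sec:basis}

Miller and Schoutens found a transcendence basis of their field which is
\emph{intrinsically computable}, meaning that its image under every
isomorphism onto a computable field is computable. They summed over the
automorphisms of each Fermat curve, which they knew explicitly. Lemma
\ref{lemma:mor} lets us carry out their idea for every tame sequence.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
The first assertion is Proposition \ref{prop:mordell}. Assume that $\C$ is
tame. By Proposition \ref{prop:iso}, $m_\C$ computes an isomorphism from $F$
onto each computable copy. By Proposition \ref{prop:mordell}, there is one
computable copy onto which every isomorphism computes $m_\C$. This identifies
the degree of categoricity.

For $i\geq n_0$ we compute a nonconstant element $z_i\in K_i$ as follows. If
$K_i$ is $k$-isomorphic to some $K_j$ with $n_0\leq j<i$, let $z_i$ be the
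image of $z_j$ under a $k$-isomorphism. Otherwise let $z_i$ be the first
nonconstant element of $K_i$ fixed by its finite group of $k$-automorphisms.
Then every $k$-isomorphism from $K_i$ onto $K_j$, for $i,j\geq n_0$, sends
$z_i$ to $z_j$.

Let $A$ consist of a transcendence basis of $k$, the $x_i$ with $i<n_0$, and
the $z_i$ with $i\geq n_0$. This is a c.e.\ transcendence basis of $F$, so it
is computable. Given an isomorphism $\alpha$ from $F$ onto a computable field,
take $h$ and $\tau$ as in Proposition \ref{prop:iso}. The automorphism
$\alpha^{-1}\circ h$ fixes $F_{n_0}$ pointwise and sends each $z_i$ to
$z_{\tau(i)}$. Hence $\alpha(A)=h(A)$, which is computable from $m_\C$.
\end{proof}

\begin{cor}
Whenever $k(\C)$ is computably categorical, it has an intrinsically computable
transcendence basis. \qed
\end{cor}

\section{Fermat curves and curves of fixed genus}
\label{sec:examples}

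Let $D_n$ be the Fermat curve $X^n+Y^n=1$. The field in \cite{MS} uses only a
sparse sequence of prime exponents, and the authors ask whether one Fermat
curve of prime exponent can cover another. The answer follows from the
classical decomposition of the Jacobians of these curves; see \cite{KR}.

\begin{prop}
\label{prop:fermat}
If $p$ and $q$ are distinct odd primes, then there is no nonconstant morphism
$D_p\to D_q$ over any field of characteristic $0$.
\end{prop}

\begin{proof}
We may work over $\mathbb C$. The group $G=\mu_p\times\mu_p$ acts on $D_p$.
The forms $x^{a-1}y^{b-p}\,dx$, with $a,b\geq 1$ and $a+b<p$, are a basis of
the regular differentials, and $G$ acts on them by the characters $(a,b)$.
Their complex conjugates have characters $(p-a,p-b)$. So the characters of $G$
on $H^1(D_p,\mathbb C)$ are nontrivial and pairwise distinct.

The idempotents of $\Q[G]$ therefore split the Jacobian of $D_p$, up to
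isogeny, into abelian varieties of dimension $(p-1)/2$ with complex
multiplication by $\Q(\zeta_p)$. Such a variety is isogenous to a power of a
simple abelian variety whose endomorphism algebra is a totally imaginary
subfield of $\Q(\zeta_p)$; see \cite[Chapter II]{ST}. The same applies to $q$.
A nonconstant morphism $D_p\to D_q$ would give the two Jacobians a common
simple factor. Its endomorphism algebra would embed in both of the Galois
fields $\Q(\zeta_p)$ and $\Q(\zeta_q)$, whose intersection is $\Q$. This is a
contradiction.
\end{proof}

\begin{cor}
Let $\C$ list the curves $D_p$ for all odd primes $p$. Then $k(\C)$ is
computably categorical if and only if the number of solutions of $X^p+Y^p=1$
in $k$ is a computable function of the prime $p\geq 5$. In particular,
$\Q(\C)$ is computably categorical. If $\C$ instead lists the curves $D_n$ for
all $n\geq 4$, then $k(\C)$ has infinite computable dimension.
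\end{cor}

\begin{proof}
The first sequence is tame by Proposition \ref{prop:fermat}, and over $\Q$
each of its equations has exactly two solutions, by Fermat's Last Theorem
\cite{W}. The second is not tame, since $D_{rn}$ properly covers $D_n$ for
every $r>1$. Apply Theorem \ref{thm:main}.
\end{proof}

Miller and Schoutens also ask for an infinite computable collection of curves
of one fixed genus whose rational points can be determined. A local
obstruction suffices.

\begin{prop}
For every $k$ and every $g\geq 2$, there is a computable sequence $\C$ of
curves of genus $g$, pairwise nonisomorphic over $\bar k$, with $m_\C=0$. The
field $k(\C)$ is therefore computably categorical.
\end{prop}

\begin{proof}
By Cassels's theorem \cite{Ca}, the finitely generated field $k$ embeds in
$\Q_p$ for some prime $p$. Let $H$ be the set of monic polynomials in $\Z[X]$
of degree $2g+2$ which are irreducible modulo $p$. For $h\in H$, the equation
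$Y^2=p\,h(X)$ defines a curve of genus $g$. If $x\in\Q_p$, then $v_p(h(x))$ is
$0$ when $v_p(x)\geq 0$, and is $(2g+2)v_p(x)$ otherwise. So $p\,h(x)$ has odd
valuation, and the equation has no solution in $k$.

Two of these curves are isomorphic over $\bar k$ exactly when a fractional
linear transformation carries one set of roots to the other, which is
decidable. Each isomorphism class lies in a subvariety of dimension at most
$3$ of the $(2g+2)$-dimensional space of monic polynomials, whereas $H$ is
Zariski dense in that space. So there are infinitely many classes, and we list
the first member of each.
\end{proof}

Since Theorem \ref{thm:main} allows twists and repetitions, it also applies to
entire families with nontrivial arithmetic. For example, when $k$ is a totally
real number field of odd degree, Alp\"oge \cite{A} gives an effective bound on
the heights of the $k$-points of the curves $X^6+4Y^3=a^2$, for
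$a\in k^\times$. These all have genus $4$, so together they generate a
computably categorical field.

\section{Questions}
\label{sec:questions}

The main question is still whether the fields $F^{(g)}$ are computably
categorical. Short of that, one can ask whether their degrees of categoricity
depend on $g$ or on the number field $k$. These degrees are c.e., and we do
not know how to show that any of them lies strictly below $\mathbf 0'$.

Our criterion assumes that $\C$ is a computable sequence. A field $k(\C)$ may
have a computable presentation without the sequence of curves being given to
us. Is computable categoricity equivalent to its relative version for all
computable fields of this form?

For varieties of higher dimension, the proof of Proposition \ref{prop:mordell}
breaks down at Lemma \ref{lemma:spec}. One step in the enumeration of the
field can then rule out a subvariety of positive dimension, and to look ahead
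we would need to know whether it has a rational point. Can the undecidability
of Hilbert's Tenth Problem over $\Q$ be used to find a computable sequence of
varieties whose field is computably categorical but not relatively so?

Finally, when every $C_i$ is a line, $\Q(\C)$ is the purely transcendental
field $\Q(x_0,x_1,\ldots)$. This field is not computably categorical, but our
methods give no upper bound on the complexity of its isomorphisms. Its Scott
complexity is the subject of \cite[Question 5.1]{HT}.

\end{document}
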